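\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\h}{{\mathcal H}}
\renewcommand{\r}{{\rm R}}
\newcommand{\s}{{\rm S}}
\newcommand{\rx}{{\mathbb R}}
\newcommand{\vx}{{\mathbf x}}
\newcommand{\vy}{{\mathbf y}}
\newcommand{\dg}{{\mathcal P}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\dd}{{\mathfrak d}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{A short proof of spatial decoherence at ultrastrong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marcantoni and Merkli showed that an $N$-body system coupled to a bosonic field with strength $\lambda\to\infty$ decoheres at once in position and then follows a Zeno dynamics, and that the decoherence takes place on the time scale $1/\lambda$. We give a short proof of both theorems. The Zeno limit follows from one integration by parts and the fact that Weyl operators with large arguments tend weakly to zero. No series is expanded, and the reservoir enters at no more than two times. The proof covers non-Gaussian reservoirs and arbitrary initial density matrices, needs no continuity of integral kernels, and gives the sharp condition on the coupling.
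\end{abstract}

\section{Introduction and overview of results}

An environment destroys the phase relations between different values of the observable to which it is coupled. At infinite coupling strength this happens immediately. The environment then acts as a non-selective measurement and confines the later motion to the eigenspaces of that observable, as in quantum Zeno dynamics \cite{FP}. Marcantoni and Merkli derived this behaviour for a finite-dimensional system in a bosonic reservoir in \cite{MM1}, and found the time scale of the measurement in \cite{MM2}. In \cite{MM3} they proved both results for particles in continuous space. The purpose of this note is to simplify the proofs of these two theorems, Theorems 1 and 2 of \cite{MM3}.
\medskip

{\bf Overview of the main results.} The Hamiltonian is
$$
H=H_\s+K,\qquad K=H_\r+\lambda G\otimes\varphi(g),
$$
where $G(\vx)$ is a potential on the configuration space $\rx^{dN}$ and $\varphi(g)$ is a field operator. Let $\dg$ be the map that erases the matrix elements of an operator between configurations with $G(\vx)\ne G(\vy)$. Theorem \ref{thm1} says that, at a fixed time $t>0$,
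$$
e^{itH}Ae^{-itH}\longrightarrow e^{it\dg H_\s}(\dg A)e^{-it\dg H_\s}\qquad\text{weakly, as }\lambda\to\infty,
$$
for system observables $A$. Theorem \ref{thm2} concerns the times $t=\tau\lambda^{-\alpha}$. Decoherence is complete for $\alpha<1$ and absent for $\alpha>1$. For $\alpha=1$ it is described by an explicit dephasing map, with an error bound. In a few places the statements printed in \cite{MM3} need a small correction, which we explain after each theorem.

The idea of the proof is as follows. In the interaction picture of $K$, a jump from $\vy$ to $\vx$ at time $s$ displaces the field by $\lambda[G(\vx)-G(\vy)]f_s$, where $f_s=\int_0^se^{i\omega r}g\,dr$. A large displacement makes a reservoir vector almost orthogonal to every fixed vector. Used at the time of observation, this fact turns $A$ into $\dg A$. It also shows that jumps at two different times produce almost orthogonal vectors, so the jumps which change $G$ average to zero. An integration by parts then turns $H_\s$ into $\dg H_\s$.
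\medskip

{\bf Relation to earlier work.} To our knowledge, the only previous proof of the Zeno limit for this model is the one in \cite{MM3}, which follows \cite{MM1}. It expands the dynamics in a Dyson series, splits the $n$th commutator into $2^n$ products, and evaluates an $(n+1)$-time Gaussian correlation function for each product. It then invokes a non-vanishing lemma for $n+1$ times \cite[Lemma 2]{MM1} and resums the series. Theorem 2 of \cite{MM3} rests on a second expansion, an auxiliary theorem that divides the pairs $(\vx,\vy)$ into two regions, and trace theorems for continuous kernels. We need none of these steps.

From \cite{MM3} we keep the comparison with $K$ and the use of operator valued kernels. Our estimate at $\alpha=1$ is a shortened form of the one given there, combined with the random unitary form of the dephasing map from \cite[Theorem 2]{MM2}. The integration by parts is that of Burgarth, Facchi, Gramegna and Yuasa \cite[Lemma 1]{BFGY}, a device going back to the adiabatic theorem \cite{Kato}. We apply it to individual vectors, as in \cite{BFHL}. The weak decay of Weyl operators is a known form of the Riemann--Lebesgue lemma (compare \cite[Lemma 5.8]{GI}), and we prove it by the classical shift by half a period. Our contribution is to see that this decay gives the required averaging, through the second moment argument of the weak law of large numbers. The classification of markovianity in \cite[Theorem 3]{MM3} is a separate matter and is not discussed here.

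\section{Model}

The system has the Hilbert space $\h_\s=L^2(\rx^{dN})$. If $T$ is an integral operator on $\h_\s$, we write $T^+$ for the operator with kernel $|T(\vx,\vy)|$. Let $\mathcal I_+$ consist of the $T$ for which $T^+$ is bounded, and let $\mathcal V$ consist of the bounded multiplication operators. The observables are the elements of
$$
\mathcal A=\mathcal I_++\mathcal V .
$$
This is the algebra generated by $\mathcal I_+$ and $\mathcal V$, since $|(TT')(\vx,\vy)|\le (T^+T'^+)(\vx,\vy)$ and $\mathcal I_+$ is stable under multiplication by $\mathcal V$. The sum is direct, because a kernel which defines a multiplication operator vanishes on every product of disjoint sets, hence almost everywhere. Fix a measurable function $G:\rx^{dN}\to\rx$ and put $\Gamma=\{(\vx,\vy):G(\vx)=G(\vy)\}$. The linear map $\dg:\mathcal A\to\mathcal A$ fixes $\mathcal V$ and multiplies the kernel of each $T\in\mathcal I_+$ by the indicator function of $\Gamma$. It commutes with taking adjoints, as $\Gamma$ is symmetric.

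The reservoir is given by a dispersion relation $\omega(k)\ge0$ and a state $\omega_\r$ on the Weyl algebra over a complex subspace $\dd\subseteq L^2(\rx^3)$ which is invariant under $e^{i\omega t}$. One may take $\dd=L^2(\rx^3)$. For a Gaussian state, $\omega_\r(W(f))=\exp(-\frac14\|\sqrt{\mathcal C}f\|^2)$ with $\mathcal C\ge1$, one takes $\dd={\rm dom}\sqrt{\mathcal C}$. We work in the GNS space $\h_\r$, where $\omega_\r=\langle\Omega,\,\cdot\,\Omega\rangle$ and the Weyl operators are unitaries with
\begin{equation}
\label{ccr}
W(f)W(h)=e^{-\frac i2{\rm Im}\langle f,h\rangle}W(f+h).
\end{equation}
Inner products are linear in the second argument. For the form factor $g\in\dd$ we set
\begin{equation}
\label{ft}
f_t=\int_0^te^{i\omega s}g\,ds=\frac{e^{i\omega t}-1}{i\omega}\,g,\qquad
\theta(t)=-\frac12\int_0^t\!ds\int_0^s\!dr\ {\rm Im}\langle e^{i\omega r}g,e^{i\omega s}g\rangle .
\end{equation}

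{\bf Assumptions.} We use the following assumptions of \cite{MM3}, with their original labels.
\begin{itemize}
\item[\bf(A0)] For each $f\in\dd$ the group $\xi\mapsto W(\xi f)=e^{i\xi\varphi(f)}$ is strongly continuous, and $W(e^{i\omega t}f)=e^{itH_\r}W(f)e^{-itH_\r}$ for a self-adjoint operator $H_\r$.
\item[\bf(A1)] $H_\s=H_\s^*\in\mathcal A$.
\item[\bf(A3)] $f_t\in\dd$ for all $t$.
\end{itemize}
As in \cite{MM3}, the densely defined sum $H_\r+\gamma\varphi(g)$, $\gamma\in\rx$, is understood as the self-adjoint van Hove Hamiltonian $K_\gamma$, whose propagator is
\begin{equation}
\label{vh}
e^{itK_\gamma}=e^{i\gamma^2\theta(t)}\,W(\gamma f_t)\,e^{itH_\r}.
\end{equation}
We recall the computation behind this standard formula (see e.g.\ \cite{Der}) in Section \ref{sec:def}. On $\h_\s\otimes\h_\r=L^2(\rx^{dN};\h_\r)$, the operator $K$ is the generator of the group
$$
(e^{itK}\Psi)(\vx)=e^{itK_{\lambda G(\vx)}}\Psi(\vx),
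$$
and $H=H_\s+K$ is a bounded perturbation of it. We write $A$ for $A\otimes1$. Given any density matrix $\rho$ on $\h_\s$, the average of $A$ at time $t$ is
\begin{equation}
\label{av}
\langle A\rangle_t=\tr\big[(\rho\otimes|\Omega\rangle\langle\Omega|)\,e^{itH}Ae^{-itH}\big].
\end{equation}

\section{Results}

\subsection{Instantaneous spatial decoherence}

\begin{thm}[\bf Spatial decoherence]
\label{thm1}
Assume (A0), (A1), (A3), and let $t>0$ be such that $f_t\neq0$. For every $A\in\mathcal A$, the operator $e^{itH}Ae^{-itH}$ converges weakly to $e^{it\dg H_\s}(\dg A)e^{-it\dg H_\s}$ as $\lambda\to\infty$. In particular, for every density matrix $\rho$,
\begin{equation}
\label{zeno}
\lim_{\lambda\to\infty}\langle A\rangle_t=\tr\big(\rho\,e^{it\dg H_\s}(\dg A)e^{-it\dg H_\s}\big).
\end{equation}
\end{thm}

In \cite{MM3} the limit \eqref{zeno} is obtained for Gaussian $\omega_\r$ and for $\rho$ of finite rank with integrable eigenfunctions. Neither restriction is needed here. Weak convergence also covers entangled initial states on $\h_\s\otimes\h_\r$.

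The condition $f_t\ne0$ takes the place of the effective coupling condition (A4) of \cite{MM3}. There, (A4) serves to make certain linear combinations of $f_t,f_{s_1},\dots,f_{s_n}$ nonzero, and the case $n=0$ of that property is $f_t\neq0$. By \eqref{ft}, $f_t$ vanishes only if $\omega(k)t\in\{2\pi,4\pi,\dots\}$ for almost every $k$ with $g(k)\ne0$. Hence \eqref{zeno} holds for \emph{all} $t>0$ if $g\ne0$ and the level sets of $\omega$ are null sets, as for $\omega=|k|$, $|k|^2$ or $\sqrt{|k|^2+m^2}$. The same is true if $\omega$ is continuous and not constant on a ball where $g$ has no zeros.
\medskip

\noindent
{\bf Example} ({\it the condition $f_t\neq0$ is necessary}). Suppose that $f_t=0$. Take $H_\s=0$, let $G$ be the sign of one coordinate, and let $A=\rho$ be the projection onto a centered Gaussian function. By \eqref{vh} and $G^2=1$, the operator $e^{itK}$ acts on the reservoir alone. So $\langle A\rangle_t=1$ for all $\lambda$, while the right side of \eqref{zeno} equals $1/2$. This happens for $\omega\equiv1$, $g(k)=e^{-|k|^2}$ and $t=2\pi$, a choice which the printed wording of (A4) allows. Such revival times must therefore be excluded in \cite[Theorem 1]{MM3} as well, and Theorem \ref{thm1} excludes no others.

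\subsection{Temporal resolution of the decoherence process}

For $\tau\ge0$, let $\Lambda_\tau(\rho)$ be the operator with kernel $D_\tau(\vx,\vy)\rho(\vx,\vy)$, where
$$
D_\tau(\vx,\vy)=\omega_\r\big(W(\tau[G(\vy)-G(\vx)]g)\big)
$$
is the decoherence function. If $\nu$ is the spectral measure of $\varphi(g)$ in the vector $\Omega$, a comparison of kernels gives
\begin{equation}
\label{mix}
\Lambda_\tau(\rho)=\int_\rx e^{-i\tau qG}\rho\,e^{i\tau qG}\,d\nu(q).
\end{equation}
Thus $\Lambda_\tau(\rho)$ is always a density matrix. For $t>0$ put $g_t=(f_t-tg)/t^2$. The error bound is expressed through the following function from \cite{MM3}.
\begin{itemize}
\item[\bf(A5)] $\mu_\r(x,t)\ge0$ is increasing in $x\ge0$, and $2\,|1-\omega_\r(W(\xi g_t))|\le\mu_\r(|\xi|,t)^2$ for $\xi\in\rx$, $t>0$.
\end{itemize}

\begin{thm}[\bf Temporal resolution of the decoherence process]
\label{thm2}
Assume (A0), (A1), (A3), and let $\rho$ be any density matrix.
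\begin{itemize}
\item[\rm 1.] If $A\in\mathcal V$, then $|\langle A\rangle_t-\tr(\rho A)|\le2t\|H_\s\|\,\|A\|$ for all $t\ge0$ and all $\lambda$.
\item[\rm 2.] Let $A\in\mathcal I_+$ and $t=\tau\lambda^{-\alpha}$.
\begin{itemize}
\item[\rm(i)] If $0<\alpha<1$, $\tau>0$ and $g\ne0$, then $\langle A\rangle_t\to\tr(\rho\,\dg A)$ as $\lambda\to\infty$.
\item[\rm(ii)] If $\alpha>1$ and $\tau\ge0$, then $\langle A\rangle_t\to\tr(\rho A)$ as $\lambda\to\infty$.
\item[\rm(iii)] If $\alpha=1$ and (A5) holds, then for all $a\ge0$ and $\lambda>0$,
$$
\sup_{0\le\lambda t\le a}\big|\langle A\rangle_t-\tr(\Lambda_{\lambda t}(\rho)A)\big|\le\|A^+\|\,C_0(a,\lambda),
$$
where
$$
C_0(a,\lambda)=\sup_{0\le\tau\le a}\mu_\r\Big(2\|G\|_\infty\frac{a^2}\lambda,\frac\tau\lambda\Big)+\frac{13}{12}\frac{a^3}\lambda\|G\|_\infty^2\|\sqrt\omega g\|^2+\frac{2a}\lambda\|H_\s\| .
$$
\end{itemize}
\end{itemize}
\end{thm}

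The constant $C_0$ is at most the constant $C$ of \cite{MM3}. The latter has $\frac43$ in place of $\frac{13}{12}$, and $\|H_\s^+\|e^{2a\|H_\s^+\|/\lambda}$ in place of $\|H_\s\|$, where $(T+V)^+=T^++|V|$. The continuity of $\rho$, $D_\tau$ and $A$ and the boundedness of the kernel of $A$, all assumed there, are not needed. Neither is the decay condition (A6) which is used there to prove (i).

Two details differ from the printed statement of \cite[Theorem 2]{MM3}. First, its part 1 lacks a factor $\|H_\s^+\|$ which is present in its proof. Such a factor is necessary, since $\partial_t\langle A\rangle_t|_{t=0}=i\,\tr(\rho[H_\s,A])$ for $A\in\mathcal V$. Second, the hypothesis $g\neq0$ in (i) is left implicit there. It is contained in (A6), and without it the system is uncoupled.

\subsection{On the definition of the dynamics}
\label{sec:def}

In \cite[Section 3.5]{MM3}, the average $\langle A\rangle_t$ is defined by applying $\rho\otimes\omega_\r$ to the kernel of each term in the Dyson series relative to $K$. This agrees with \eqref{av}. Indeed, the series converges in norm because $H_\s$ is bounded. Each kernel integral converges absolutely because $H_\s,A\in\mathcal A$, and so it equals the expectation of the corresponding term in $\rho\otimes|\Omega\rangle\langle\Omega|$.

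The explicit propagator is part of that definition. It arises as follows. With $\epsilon=t/n$ and $h_j=\epsilon\,e^{i\omega j\epsilon}g$ for $0\le j<n$, (A0) and \eqref{ccr} give
$$
\big(e^{i\epsilon\gamma\varphi(g)}e^{i\epsilon H_\r}\big)^n
=W(\gamma h_0)\cdots W(\gamma h_{n-1})\,e^{itH_\r}
=e^{-\frac i2\gamma^2\sum_{j<l}{\rm Im}\langle h_j,h_l\rangle}\,W\Big(\gamma\sum_jh_j\Big)e^{itH_\r}.
$$
By Trotter's formula \cite[Theorem VIII.31]{RS}, the left side converges strongly to $e^{itK_\gamma}$ when $H_\r+\gamma\varphi(g)$ is essentially self-adjoint. On the right we have Riemann sums for the integrals \eqref{ft}, and their limit gives \eqref{vh}. The limit passes inside $W$ for coherent and Fock states, where $W$ is strongly continuous in the $L^2$ norm. For Gaussian states, $W$ is strongly continuous in the norm $\|\sqrt{\mathcal C}\,\cdot\,\|$. The curve $s\mapsto e^{i\omega s}g$ is continuous in this norm too, since by (A0)
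$$
\exp\Big(-\frac14\|\sqrt{\mathcal C}(e^{i\omega s}-e^{i\omega r})g\|^2\Big)=\big|\langle W(e^{i\omega r}g)\Omega,W(e^{i\omega s}g)\Omega\rangle\big|\to1\qquad\text{as }s\to r.
$$
For other regular states we follow \cite{MM3} in taking \eqref{vh} as the meaning of the dynamics.

\section{Proofs}

{\bf The interaction picture.} Put $A(t)=e^{itK}Ae^{-itK}$ and $U_t=e^{itH}e^{-itK}$. Since $H_\s$ is bounded, $U_t$ is strongly continuously differentiable, and
\begin{equation}
\label{ip}
e^{itH}Ae^{-itH}=U_tA(t)U_t^*,\qquad U_t'=iU_tH_\s(t).
\end{equation}
For $A\in\mathcal V$ we have $A(t)=A$. For $A\in\mathcal I_+$ the definition of $K$ gives
$$
(A(t)\Psi)(\vx)=\int A(\vx,\vy)Y_t(\vx,\vy)\Psi(\vy)\,d\vy,\qquad Y_t(\vx,\vy)=e^{itK_{\lambda G(\vx)}}e^{-itK_{\lambda G(\vy)}}.
$$
By \eqref{vh},\footnote{In \cite[Proposition 5]{MM3} the phase is printed with $[G(\vx)-G(\vy)]^2$, which is incompatible with $Y_t(\vx,\vy)^*=Y_t(\vy,\vx)$. The correction does not affect the conclusions of the two theorems.}
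\begin{equation}
\label{Y}
Y_t(\vx,\vy)=e^{i\lambda^2\theta(t)[G(\vx)^2-G(\vy)^2]}\,W(\lambda cf_t),\qquad c:=G(\vx)-G(\vy).
\end{equation}
This operator is separately strongly continuous in $t$ and in $(G(\vx),G(\vy))$, hence jointly strongly measurable. It equals $1$ on $\Gamma$. Therefore, for every $A\in\mathcal A$,
\begin{equation}
\label{split}
A(t)=\dg A+B(t),
\end{equation}
where $B=A-\dg A$ belongs to $\mathcal I_+$ and its kernel vanishes on $\Gamma$.
\medskip

\noindent
{\bf Two convergence lemmas.} Every limit in $\lambda$ below is $\lambda\to\infty$.

\begin{lem}
\label{lem:rl}
Let $h,F_\lambda\in\dd$ satisfy $|{\rm Re}\langle h,F_\lambda\rangle|\to\infty$. Then $W(F_\lambda)\to0$ weakly. In particular, $W(\lambda f)\to0$ weakly for each nonzero $f\in\dd$.
\end{lem}

{\bf Proof of Lemma \ref{lem:rl}.} Let $R_\lambda=W(i\pi h/{\rm Re}\langle h,F_\lambda\rangle)$. Then $R_\lambda\to1$ strongly by (A0), and $R_\lambda$ anticommutes with $W(F_\lambda)$ by \eqref{ccr}. So for unit vectors $\Phi,\Phi'\in\h_\r$,
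$$
2|\langle\Phi,W(F_\lambda)\Phi'\rangle|=\big|\langle\Phi,W(F_\lambda)\Phi'\rangle-\langle R_\lambda\Phi,W(F_\lambda)R_\lambda\Phi'\rangle\big|\le\|R_\lambda\Phi-\Phi\|+\|R_\lambda\Phi'-\Phi'\|\to0 .
$$
For the last assertion take $h=f$.\hfill\qed

\begin{lem}
\label{lem:dc}
Let $B\in\mathcal I_+$, and let $X_\lambda(\vx,\vy)$ be strongly measurable families of operators on $\h_\r$ with norms at most $M$. Suppose that $X_\lambda(\vx,\vy)\to0$ weakly (strongly) wherever $B(\vx,\vy)\ne0$. Then the operator $B_\lambda$ with kernel $B(\vx,\vy)X_\lambda(\vx,\vy)$ tends to zero weakly (strongly).
\end{lem}

{\bf Proof of Lemma \ref{lem:dc}.} Given $\Psi,\Psi'\in L^2(\rx^{dN};\h_\r)$, let $m,m'\in L^2(\rx^{dN})$ be their pointwise norms. The double integral defining $\langle\Psi',B_\lambda\Psi\rangle$ has the integrable majorant $Mm'(\vx)|B(\vx,\vy)|m(\vy)$, which settles the weak case. In the strong case, dominated convergence in $\vy$ gives $(B_\lambda\Psi)(\vx)\to0$ for almost every $\vx$. Moreover $\|(B_\lambda\Psi)(\vx)\|\le M(B^+m)(\vx)$ and $B^+m\in L^2$, so dominated convergence in $\vx$ applies.\hfill\qed

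\subsection{Proof of Theorem \ref{thm1}}

{\it Step 1: the observable.} Off $\Gamma$ we have $cf_t\ne0$, so $Y_t(\vx,\vy)\to0$ weakly by \eqref{Y} and Lemma \ref{lem:rl}. By \eqref{split} and Lemma \ref{lem:dc},
\begin{equation}
\label{step1}
A(t)\to\dg A\quad\text{weakly.}
\end{equation}

{\it Step 2: averaging.} Let $Z=\dg H_\s$ and $B=H_\s-Z$, so that $H_\s(s)=Z+B(s)$. We claim that for every $u\ge0$,
\begin{equation}
\label{step2}
S_u:=\int_0^uB(s)\,ds\to0\quad\text{strongly.}
\end{equation}
The kernel of $S_u$ is $B(\vx,\vy)\int_0^uY_s(\vx,\vy)\,ds$. For $(\vx,\vy)\notin\Gamma$ and $\Phi\in\h_\r$, \eqref{Y} and \eqref{ccr} give
$$
\Big\|\int_0^uY_s(\vx,\vy)\Phi\,ds\Big\|^2\le\int_0^u\!\!\int_0^u\big|\big\langle\Phi,W(\lambda c[f_s-f_r])\Phi\big\rangle\big|\,dr\,ds .
$$
The curve $s\mapsto f_s$ has the nonzero derivative $e^{i\omega s}g$, so for each $r$ the solutions $s$ of $f_s=f_r$ are isolated. By Lemma \ref{lem:rl} the integrand thus tends to zero almost everywhere, and it is bounded by $\|\Phi\|^2$. Hence the right side tends to zero, and Lemma \ref{lem:dc} yields \eqref{step2}.
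\medskip

{\it Step 3: integration by parts.} Fix $\Psi\in\h_\s\otimes\h_\r$ and put $\Psi_s=e^{-isZ}\Psi$, which does not depend on $\lambda$. From $U_s'=iU_sH_\s(s)$ and $S_s'=H_\s(s)-Z$ we get
$$
\frac d{ds}\,U_s(1-iS_s)\Psi_s=U_s\big(H_\s(s)S_s-S_sZ\big)\Psi_s .
$$
Integrating over $[0,t]$, we obtain
$$
\|\Psi_t-U_t^*\Psi\|=\|U_t\Psi_t-\Psi\|\le\|S_t\Psi_t\|+\int_0^t\Big(\|H_\s\|\,\|S_s\Psi_s\|+\|S_sZ\Psi_s\|\Big)ds .
$$
The right side tends to zero by \eqref{step2} and dominated convergence, since $\|S_s\|\le s\|B\|$. So $U_t^*\to e^{-itZ}$ strongly. Together with \eqref{step1} and $\|A(t)\|=\|A\|$, this shows that $U_tA(t)U_t^*\to e^{itZ}(\dg A)e^{-itZ}$ weakly, which by \eqref{ip} is the assertion. Finally, \eqref{zeno} follows because $\rho$ is a countable convex combination of pure states.\hfill\qed

\subsection{Proof of Theorem \ref{thm2}}

By convexity we may take $\rho=|\psi\rangle\langle\psi|$. Put $\Psi=\psi\otimes\Omega$. From \eqref{ip} we have $\|U_t-1\|\le t\|H_\s\|$, and so
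\begin{equation}
\label{duh}
\big|\langle A\rangle_t-\langle\Psi,A(t)\Psi\rangle\big|\le2t\|H_\s\|\,\|A\| .
\end{equation}
This proves part 1, where $A(t)=A$. In (i) and (ii) we have $t\to0$, so it suffices to find the weak limit of $A(t)$.
\medskip

(i) Here $\lambda t\to\infty$ and $f_t/t\to g\neq0$. Off $\Gamma$ we therefore have $|{\rm Re}\langle g,\lambda cf_t\rangle|\to\infty$. Lemmas \ref{lem:rl} and \ref{lem:dc} give $A(t)\to\dg A$ weakly, as in Step 1 above.
\medskip

(ii) Here $\lambda t\to0$. For $\Phi$ in the dense domain ${\rm dom}\,H_\r\cap{\rm dom}\,\varphi(g)$ and for each $\vx$,
$$
\|(e^{itK_{\lambda G(\vx)}}-1)\Phi\|\le t\|H_\r\Phi\|+\lambda t\,|G(\vx)|\,\|\varphi(g)\Phi\|\to0 .
$$
By density and dominated convergence, $e^{itK}\to1$ strongly. Hence $A(t)\to A$ strongly.
\medskip

(iii) We may assume that $t>0$ and that $C_0$ is finite. By \eqref{mix} and Fubini's theorem,
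$$
\langle\Psi,A(t)\Psi\rangle-\tr(\Lambda_{\lambda t}(\rho)A)=\iint\overline{\psi(\vx)}A(\vx,\vy)\psi(\vy)\ \omega_\r\big(Y_t(\vx,\vy)-W(\lambda tcg)\big)\,d\vx\,d\vy .
$$
This is bounded by $\|A^+\|$ times the essential supremum of the modulus of the last factor. Inserting $f_t=tg+t^2g_t$ into \eqref{Y} gives
$$
Y_t(\vx,\vy)=e^{i\phi}\,W(\lambda tcg)\,W(\lambda t^2cg_t),\qquad
\phi=\lambda^2\theta(t)[G(\vx)^2-G(\vy)^2]+\tfrac12\lambda^2c^2t\,{\rm Im}\langle g,f_t\rangle .
$$
Since $\|W(f)\Omega-\Omega\|^2=2\,{\rm Re}\,(1-\omega_\r(W(f)))$ and $|c|\le2\|G\|_\infty$, assumption (A5) yields
$$
\big|\omega_\r\big(Y_t(\vx,\vy)-W(\lambda tcg)\big)\big|\le|\phi|+\|W(\lambda t^2cg_t)\Omega-\Omega\|\le|\phi|+\mu_\r(2\|G\|_\infty\lambda t^2,t).
$$
To bound $\phi$, we integrate the inequality $|{\rm Im}\langle e^{i\omega r}g,e^{i\omega s}g\rangle|\le|s-r|\,\|\sqrt\omega g\|^2$. This gives $|\theta(t)|\le\frac{t^3}{12}\|\sqrt\omega g\|^2$ and $|{\rm Im}\langle g,f_t\rangle|\le\frac{t^2}2\|\sqrt\omega g\|^2$, whence
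$$
|\phi|\le\Big(\frac1{12}+1\Big)\lambda^2t^3\|G\|_\infty^2\|\sqrt\omega g\|^2 .
$$
Adding \eqref{duh}, and using $\|A\|\le\|A^+\|$ and $t\le a/\lambda$, we obtain the stated bound.\hfill\qed

\end{document}
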